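\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathtools}
\DeclarePairedDelimiter{\ket}{\lvert}{\rangle}
\DeclarePairedDelimiter{\bra}{\langle}{\rvert}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Qubit entanglement: A Freudenthal rank for $n$ qubits and its cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Freudenthal triple system gives every 3-qubit state a rank, which identifies its entanglement class and puts the classes in order. We extend this to $n$ qubits using the rank of one explicit matrix, linear in the state. The new rank is an SLOCC monotone, is equivalent to the Freudenthal rank when $n=3$, and can be computed in time $n^{(2+o(1))n}$. We then show that factorial cost cannot be avoided. Under the randomised strong exponential time hypothesis, deciding whether Cayley's hyperdeterminant of $n$ qubits vanishes takes time $n^{(1-o(1))n}$, which matches its degree to leading order in the exponent. The same bound holds for SLOCC conversion, and for degeneration between totally entangled states. Under the randomised exponential time hypothesis all three problems have complexity $N^{\Theta(\log\log N)}$, where $N=2^n$ is the number of amplitudes.
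\end{abstract}

\section{Introduction}

Under stochastic local operations and classical communication (SLOCC), three qubits have four types of entanglement: totally separable, biseparable, $W$ and GHZ \cite{Dur}. These are the four ranks of a Freudenthal triple system (FTS) \cite{BDDER,Borsten}. The ranks order the classes as well as labelling them, and the top rank is detected by the quartic norm, which is Cayley's hyperdeterminant up to a constant. Borsten \cite{Borsten} asked how much of this extends to $n$ qubits. He generalised the FTS transformations, but left open the systematic construction of the covariants on which a rank would rest.

Two lines of work have gone beyond three qubits. One uses data of size polynomial in $2^n$: ranks of coefficient matrices \cite{LiLi} and, most recently, the local symmetry algebra together with the kernels of reduced states, whose types are known up to six qubits \cite{PRC}. The other uses the hyperdeterminant \cite{Miyake} and the singularities of the hypersurface defined by the state \cite{HLP,HLT,Osc}. The relevant degrees then grow like $n!$. High degree does not by itself exclude a fast algorithm, however. The known hardness results for conversion, orbit closures and tensor degeneracy concern a few parties of growing dimension \cite{CDS,BILPS,HL,Maj}. For qubits, with all $2^n$ amplitudes given, we know of no earlier superpolynomial lower bound for the problems treated here.

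We prove two theorems. Theorem~\ref{thm:rank} gives an $n$-qubit rank in which each of the four Freudenthal ranks has an exact counterpart, and in which GHZ lies above $W$ for every $n\geq3$. Theorem~\ref{thm:cost} determines the complexity of the top rank test and of the SLOCC ordering, up to a constant in the exponent. The central idea behind it is that a multilinear form can read the value of one qubit off the \emph{other} qubits, once the multiset of values is fixed. This lets $n$ qubits carry $(1-o(1))n\log_2 n$ Boolean variables. The rank is not a complete invariant for $n\geq4$, where there are continuous moduli, and the bounds on running time from below are conditional on standard hypotheses.

Section~\ref{sec:order} sets out the SLOCC ordering and the model of computation. Section~\ref{sec:rank} defines the rank and establishes its properties. Section~\ref{sec:cost} proves the complexity bounds.

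\section{How hard is it to order entanglement?}\label{sec:order}

Throughout, $n\geq3$ and states are unnormalised. Replacing $\ket0$ and $\ket1$ on qubit $i$ by variables $x_i$ and $y_i$ turns a state into a multilinear form $\Psi$ on $(\PP^1)^n$. In the chart $x_i=1$, with coordinates $t_i=y_i/x_i$,
\begin{equation}
\Psi=A_0+A_it_i+\tfrac1{2!}A_{ij}t_it_j+\cdots,
\end{equation}
where $A_0,A_i,A_{ij},\ldots$ are the symmetric tensors of \cite{Borsten}. A local operator $g=g_1\otimes\cdots\otimes g_n$ is a linear substitution in each pair $(x_i,y_i)$. We write
\[
W_n=t_1+\cdots+t_n,\qquad \mathrm{GHZ}_n=1+t_1\cdots t_n .
\]
A state is \emph{totally entangled} if it is not a product across any bipartition.

\begin{definition}[Conversion and degeneration]
We say that $\Psi$ converts to $\Phi$, written $\Psi\to\Phi$, if $\Phi=g\Psi$ for some local operator $g$, not necessarily invertible. We say that $\Psi$ degenerates to $\Phi$, written $\Psi\trianglerighteq\Phi$, if $\Phi$ is a limit of states $g\Psi$.
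\end{definition}

These describe exact and arbitrarily accurate SLOCC transformations. Both relations are transitive. In a degeneration the operators may be taken invertible, since invertible matrices are dense. For three qubits, up to permutations, a state degenerates to every state whose FTS rank is no larger. Comparing two integers therefore settles the whole ordering.

Let $Z_\Psi\subset(\PP^1)^n$ be the singular scheme of the hypersurface $\Psi=0$, defined in each chart by $\Psi$ and its first derivatives. When $Z_\Psi$ is finite, its length is the total Tjurina number $\tau(\Psi)$. The hyperdeterminant $\Det\Psi$ is the irreducible polynomial which vanishes exactly when $Z_\Psi\neq\emptyset$. Its degrees have exponential generating function $e^{-2z}/(1-z)^2$ \cite[Ch.~14]{GKZ}, so
\begin{equation}\label{eq:deg}
\deg\Det\sim e^{-2}\,n\cdot n!=n^{(1+o(1))n}.
\end{equation}

As input to an algorithm, a state is a list of $2^n$ Gaussian integers of at most $L$ bits. All algorithms may be randomised, with bounded error.

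\begin{definition}[Exponents]
The exponent $\gamma$ of a problem about $n$-qubit states is the infimum of those $c$ for which it can be solved in time $n^{cn}L^{O(1)}$. The exponent $s_k$ is the infimum of those $c$ for which satisfiability of a $k$-CNF formula on $\nu$ variables can be decided in time $O(2^{c\nu})$. We put $s_\infty=\sup_ks_k$.
\end{definition}

An algorithm polynomial in $N=2^n$ gives $\gamma=0$. The exponential time hypothesis (ETH) asserts that $s_3>0$, and its strong form (SETH) that $s_\infty=1$ \cite{IP}. We always mean these randomised versions.

\section{The $n$-qubit rank}\label{sec:rank}

\subsection{Definition and classification}

Let $\cP_d$ be the space of forms of degree $d$ in each pair $(x_i,y_i)$. In the chart these are the polynomials of degree at most $d$ in each $t_i$, so $\dim\cP_d=(d+1)^n$. The tangent space to the SLOCC orbit of $\Psi$ is the subspace $\cT_\Psi\subset\cP_1$ spanned by the $4n$ forms
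\begin{equation}\label{eq:tangent}
x_i\partial_{x_i}\Psi,\qquad x_i\partial_{y_i}\Psi,\qquad y_i\partial_{x_i}\Psi,\qquad y_i\partial_{y_i}\Psi .
\end{equation}
In the chart they are $\Psi-t_i\partial_i\Psi$ and $\partial_i\Psi$, together with $t_i$ times each. Their common zero scheme is therefore $Z_\Psi$.

\begin{definition}[The $n$-qubit rank]
Let $M_\Psi$ be the matrix whose columns are the products of the forms \eqref{eq:tangent} with the monomials of $\cP_{n-1}$, expanded in the monomials of $\cP_n$. The rank of $\Psi$ is
\begin{equation}
R(\Psi):=\operatorname{rank}M_\Psi=\dim(\cT_\Psi\cdot\cP_{n-1}).
\end{equation}
\end{definition}

The matrix has $(n+1)^n$ rows and $4n^{n+1}$ columns. Every entry is zero or an amplitude, and each column has at most $2^n$ non-zero entries. Using $\cP_0$ in place of $\cP_{n-1}$ would give the orbit dimension, which is part of the data in \cite{PRC}. The higher degree is what makes the rank sensitive to singularities.

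\begin{theorem}\label{thm:rank}
Let $\Psi\neq0$.
\begin{enumerate}
\item[(i)] $R$ is invariant under invertible local operators and permutations of the qubits. If $\Psi\trianglerighteq\Phi$, then $R(\Psi)\geq R(\Phi)$.
\item[(ii)] The smallest value of $R$ is $2n^n$, attained exactly by the totally separable states. The next is $2n^n+n^{n-2}$, attained exactly by the states consisting of one entangled pair and $n-2$ unentangled qubits.
\item[(iii)] The corank $(n+1)^n-R(\Psi)$ equals $\tau(\Psi)$ if $Z_\Psi$ is finite, and exceeds $n$ otherwise. In particular, it is zero exactly when $\Det\Psi\neq0$. It is one exactly when $\Psi$ has a single singular point and that point is non-degenerate.
\item[(iv)] Every totally entangled state has rank at least $R(W_n)$, and
\begin{equation}\label{eq:WGHZ}
R(W_n)=3n^n-\tfrac32n(n-1)^{n-1}\;<\;R(\mathrm{GHZ}_n)=4n^n-(4n-1)(n-1)^{n-1}.
\end{equation}
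\end{enumerate}
\end{theorem}

For $n=3$ the two lowest and two highest values are the four FTS ranks; see Table~\ref{tab:ranks}. For larger $n$ further values appear between them. For example, $R(W_4)=606$ and $R(\mathrm{GHZ}_4)=619$.

\begin{table}[h]
\centering
\begin{tabular}{cclccc}
\toprule
3-qubit class & FTS rank & $n$-qubit counterpart & $R$ & $n=3$ & $n=4$\\
\midrule
$A$-$B$-$C$ & 1 & totally separable & $2n^n$ & 54 & 512\\
$A$-$BC$ & 2 & one entangled pair & $2n^n+n^{n-2}$ & 57 & 528\\
$W$ & 3 & one ordinary double point & $(n+1)^n-1$ & 63 & 624\\
GHZ & 4 & $\Det\neq0$ & $(n+1)^n$ & 64 & 625\\
\bottomrule
\end{tabular}
\caption{The Freudenthal ranks and their $n$-qubit counterparts.\label{tab:ranks}}
\end{table}

We use two ingredients. The first is the theorem of Christandl, Gesmundo and Zuiddam \cite{CGZ} that every totally entangled state of $l$ qubits degenerates to $W_l$. The second is the following lemma. Its proof is the classical Cayley--Koszul argument \cite[Ch.~2]{GKZ}. Compare \cite{CD} for hypersurfaces in projective space.

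\begin{lemma}\label{lem:koszul}
Let $\cT\subset\cP_1$ be a subspace with common zero scheme $Z$. The codimension of $\cT\cdot\cP_{n-1}$ in $\cP_n$ is the length of $Z$ if $Z$ is finite, and is at least $n+1$ otherwise.
\end{lemma}

\begin{proof}
Write $\cO(d)=\cO(d,\ldots,d)$. Consider the twisted Koszul complex $K^\bullet$ with terms $K^{-j}=\wedge^j\cT\otimes\cO(n-j)$. It is exact away from $Z$, and its cohomology sheaf in degree zero is $\cO_Z(n)$. If $Z$ is finite, all its cohomology sheaves have finite support. Hence the hypercohomology $\mathbb H^0(K^\bullet)$ is $H^0(\cO_Z(n))$, whose dimension is the length of $Z$.

By the K\"unneth formula, $\cO(d)$ has only $H^0$ for $d\geq0$, no cohomology for $d=-1$, and only $H^n$ for $d\leq-2$. In the spectral sequence $E_1^{-j,i}=H^i(K^{-j})$, every non-zero term outside the row $i=0$ thus has $i=n$ and $j\geq n+2$. Such terms have total degree at most $-2$ and cannot affect degree zero. So $\mathbb H^0(K^\bullet)$ is also the cokernel of $\cT\otimes\cP_{n-1}\to\cP_n$.

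If $Z$ is infinite, it contains $n+1$ points with distinct images in some factor $\PP^1$. By interpolation in that factor they impose independent conditions on $\cP_n$. All of $\cT\cdot\cP_{n-1}$ satisfies these conditions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

(i) An invertible local operator or a permutation $g$ preserves each $\cP_d$ and satisfies $\cT_{g\Psi}=g\cT_\Psi$. Matrix rank cannot increase in a limit.

(ii) Take $\Psi=\chi\otimes\ket0^{\otimes(n-l)}$, with $\chi$ a state of the first $l$ qubits. In the chart,
\[
\cT_\Psi=\cT_\chi+\sum_{i>l}\C\,\chi t_i .
\]
Decompose $\cT_\Psi\cP_{n-1}$ according to the monomials in $t_{l+1},\ldots,t_n$. Each of the $n^{n-l}$ monomials with no exponent equal to $n$ contributes $d(\chi):=\dim\cT_\chi\cP_{n-1}$, computed in the first $l$ variables. Each of the $(n-l)n^{n-l-1}$ monomials with exactly one exponent $n$ contributes $\dim\chi\cP_{n-1}=n^l$. The others contribute nothing. Therefore
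\begin{equation}\label{eq:pad}
R(\Psi)=n^{n-l}d(\chi)+(n-l)n^{n-1}.
\end{equation}
We need four cases.
\begin{itemize}
\item For one qubit, $\cT_\chi=\cP_1$. So $d=n+1$ and $R=2n^n$.
\item For a Bell pair, again $\cT_\chi=\cP_1$. So $d=(n+1)^2$ and $R=2n^n+n^{n-2}$.
\item For two Bell pairs $\beta\beta'$, the quotient $\cP_n/\cT_\chi\cP_{n-1}$ is the tensor product of the 2-qubit spaces $\cP_n/\beta\cP_{n-1}$ and $\cP_n/\beta'\cP_{n-1}$. So $d=(n+1)^4-(2n+1)^2$ and $R=2n^n+2n^{n-2}$.
\item For $W_3$, the space $\cT_\chi$ is spanned by all multilinear monomials except $t_1t_2t_3$. So $d=(n+1)^3-1$ and $R=2n^n+3n^{n-2}$.
\end{itemize}
Any state is a product of single qubits and totally entangled factors. If it is not of one of the two kinds named in (ii), it has two entangled pairs or a factor on at least three qubits. In the latter case that factor degenerates to some $W_l$ with $l\geq3$, and hence to $W_3\otimes\ket0^{\otimes(l-3)}$. Projecting the remaining factors onto product states and applying (i) gives $R\geq2n^n+2n^{n-2}$.

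(iii) Apply Lemma~\ref{lem:koszul} to $\cT_\Psi$. Moving a singular point to $t=0$ gives the reduced form $A_0=A_i=0$. There $\Psi$ and its derivatives generate the maximal ideal of the local ring exactly when $\det(A_{ij})\neq0$, that is, when the point is non-degenerate.

(iv) The first assertion follows from (i) and \cite{CGZ}.

The space $\cT_{W_n}$ is spanned by $1$, the $t_i$, and the forms $t_i\sum_{j\neq i}t_j$. The first two kinds generate the $2n^n$ monomials with at most one exponent $n$. Fix a monomial $t^e\in\cP_{n-1}$ and let $I=\{i:e_i=n-1\}$. Modulo the monomials already obtained, $t^e$ times the third kind gives
\[
\sum_{j\in I\setminus\{i\}}t^et_it_j,\qquad i\in I .
\]
Different $e$ involve disjoint sets of monomials. For fixed $e$ these vectors form the unsigned incidence matrix of the complete graph on $I$. Its rank is $|I|$, except when $|I|$ is 1 or 2, in which case it is $|I|-1$. Now $\sum_e|I|=n^n$. There are $n(n-1)^{n-1}$ choices of $e$ with $|I|=1$, and half as many with $|I|=2$. This gives $R(W_n)$.

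The space $\cT_{\mathrm{GHZ}_n}$ is spanned by the multilinear monomials of degrees $0$, $1$, $n-1$ and $n$. It generates the monomials with at most one exponent $n$ and those with at most one exponent $0$. Each set has $2n^n$ elements, and their intersection has
\[
(n-1)^n+2n(n-1)^{n-1}+n(n-1)(n-1)^{n-2}=(4n-1)(n-1)^{n-1}.
\]
This gives $R(\mathrm{GHZ}_n)$.

The inequality in \eqref{eq:WGHZ} is equivalent to $(1+\frac1{n-1})^{n-1}>\frac52-\frac1n$. The first three terms of the binomial expansion sum to $\frac52-\frac1{2(n-1)}$, which suffices for $n\geq3$. \hfill$\square$

\section{The cost of the classification}\label{sec:cost}

The size of $M_\Psi$ is optimal to leading order in the exponent. Suppose that a matrix with entries of degree at most $\delta$ in $\Psi$ has generic rank $\rho$, and has smaller rank whenever $\Det\Psi=0$. Then $\Det$ divides a non-zero minor of order $\rho$, so $\rho\delta\geq n^{(1+o(1))n}$ by \eqref{eq:deg}.

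This argument concerns rank conditions only. To cover every algorithm, and the ordering as well, consider three problems:
\begin{description}
\item[\textsc{Top-rank}:] given $\Psi$, decide whether $R(\Psi)$ is maximal, that is, whether $\Det\Psi\neq0$.
\item[\textsc{Convert}:] given $\Psi$ and $\Phi$, decide whether $\Psi\to\Phi$.
\item[\textsc{Degenerate}:] given totally entangled $\Psi$ and $\Phi$, decide whether $\Psi\trianglerighteq\Phi$.
\end{description}

\begin{theorem}\label{thm:cost}
All three problems have exponent $s_\infty\leq\gamma<\infty$. For \textsc{Top-rank}, and for computing $R$ itself, $\gamma\leq2$. For \textsc{Convert}, the lower bound already holds when $\Phi$ consists of $O(\log n)$ Bell pairs with all other qubits in the state $\ket0$.
\end{theorem}

Under ETH, each problem thus has complexity $n^{\Theta(n)}=N^{\Theta(\log\log N)}$, up to factors polynomial in $L$. Under SETH none can be solved in time $(n!)^{1-\epsilon}L^{O(1)}$, for any $\epsilon>0$. We first encode satisfiability in a multilinear system, and then turn that system into states.

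\subsection{Encoding a formula}

Packing many Boolean variables into one large symbol, after a colouring, is a known route to lower bounds of the form $2^{\Omega(n\log n)}$ \cite{LMS,Cygan}. The obstacle for qubits is that a form is only linear in each $t_i$, whereas decoding a symbol needs high degree. One can simulate high degree with auxiliary qubits, as in \cite{AGR}, but a logarithmic number of them per symbol would cancel the gain. The following construction uses none.

\begin{lemma}\label{lem:encode}
Fix $k$ and $\Delta$. Let $F$ be a $k$-CNF formula on $\nu$ variables, each occurring in at most $\Delta$ clauses. In time $2^{o(\nu)}$ one can compute integers
\[
m=(1+o(1))\,\nu/\log_2\nu,\qquad m'=o(m),
\]
and a list of $2^{o(\nu)}$ systems. Each system consists of $m^{O(1)}$ multilinear forms $f_\alpha$ on $m$ qubits, with integer coefficients of $m^{O(1)}$ bits, and an integer $\sigma$ of $O(\log m)$ bits. They satisfy:
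\begin{enumerate}
\item[(a)] $F$ is satisfiable if and only if some system has a common zero in $(\PP^1)^m$.
\item[(b)] Every common zero has $x_1\cdots x_m\neq0$ and $t_1+\cdots+t_m=\sigma$.
\item[(c)] At every common zero, the differentials $df_\alpha$ span a space of dimension at most $m'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\nu$ is large and that no clause repeats a variable. Each variable shares a clause with fewer than $C=k\Delta$ others. Greedy colouring therefore splits the variables into at most $C$ classes, with no two variables of a clause in the same class.

Let $Q=2^b$ be the largest power of two not exceeding $\nu/(\log_2\nu)^2$. Cut each class into groups of $b$ variables, filling its last group with dummy variables, and give each group one qubit. Let $B_c$ be the set of qubits of colour $c$. The total number of qubits is $m=\nu/b+O(1)$, and we put $m'=CQ$. Both have the stated size.

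A truth assignment is now a point $a\in\{0,\ldots,Q-1\}^m$. Its \emph{type} is the list of polynomials
\[
P_c(z)=\prod_{i\in B_c}(z-a_i).
\]
There are at most $(m+1)^{CQ}=2^{O(\nu/\log\nu)}$ types. We make one system for each type.

\emph{Type equations.} For each $c$, include all coefficients in $z$ and $w$ of
\begin{equation}\label{eq:type}
\Big[\prod_{i\in B_c}(x_iz-y_i)-P_c(z)\prod_{i\in B_c}x_i\Big]\prod_{i\notin B_c}(x_iw-y_i).
\end{equation}
At any point of $(\PP^1)^m$, the last product is a non-zero polynomial in $w$ and the first is a non-zero polynomial in $z$. So \eqref{eq:type} vanishes exactly when $\prod_{i\in B_c}x_i\neq0$ and $\prod_{i\in B_c}(z-t_i)=P_c(z)$. The common zeros of the type equations are thus precisely the assignments of the chosen type. This gives (b), with $\sigma$ the sum of the roots of all the $P_c$, counted with multiplicity.

\emph{Clause equations.} Let $\lambda$ be a literal whose variable is stored in qubit $i\in B_c$. Let $S_\lambda$ be the set of values of $a_i$ which make $\lambda$ false. Define
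\begin{equation}\label{eq:read}
\chi_\lambda(t)=\sum_{v\in S_\lambda}\Res_{z=v}\frac{\prod_{j\in B_c\setminus\{i\}}(z-t_j)}{P_c(z)} .
\end{equation}
This polynomial has degree at most one in each variable of $B_c$ and involves no others. At an assignment $a$ of the chosen type the fraction equals $1/(z-a_i)$. Hence $\chi_\lambda(a)$ is 1 if $\lambda$ is false and 0 otherwise.

For each clause, take the product of the $\chi_\lambda$ over its literals. The literals have different colours, so the product still has degree at most one in each $t_j$. Homogenise it to a multilinear form, clear denominators, and include it in the system. It vanishes at $a$ exactly when $a$ satisfies the clause. This proves (a).

The residues in \eqref{eq:read} are obtained from Taylor expansions of order less than $m$ at the integers $v$. Their coefficients have denominators dividing $(Q!)^{2m}$ and numerators of $m^{O(1)}$ bits. Each system can therefore be written out in time $2^{O(m)}$.

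\emph{Differentials.} Let $a$ be a common zero and $j\in B_c$. At $a$ the bracket in \eqref{eq:type} vanishes, and its derivative in $t_j$ is $-P_c(z)/(z-a_j)$. For a literal stored in $i\in B_c$,
\begin{equation}\label{eq:deriv}
\frac{\partial\chi_\lambda}{\partial t_j}(a)=-\sum_{v\in S_\lambda}\Res_{z=v}\frac1{(z-a_i)(z-a_j)} .
\end{equation}
This also holds for $j=i$. The left side is then zero because $t_i$ does not occur in \eqref{eq:read}, and the right side is zero because $(z-a_i)^{-2}$ has no residue.

Both derivatives depend on $j\in B_c$ only through the value $a_j$. By the product rule, every $df_\alpha(a)$ is a linear combination of the at most $CQ$ covectors
\[
\sum_{j\in B_c,\ a_j=v}dt_j,\qquad v=0,\ldots,Q-1 .
\]
This proves (c).
\end{proof}

\subsection{The top rank}

We pass from a system to a single hypersurface by a version of the Cayley trick \cite{GKZ}. Property (c) is what keeps the number of extra qubits down to $o(m)$.

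\begin{lemma}\label{lem:det}
Given a system from Lemma~\ref{lem:encode}, put $n=m+m'$ and
\[
\Psi=\sum_\alpha f_\alpha\,g_\alpha .
\]
Here the $g_\alpha$ are multilinear forms on $m'$ new qubits, with independent uniform coefficients in $\{1,\ldots,2^{n^2}\}$. If the system has a common zero, then $\Det\Psi=0$. Otherwise $\Det\Psi\neq0$ with probability at least $1-(n+1)^n2^{-n^2}$.
\end{lemma}

\begin{proof}
Suppose that $a$ is a common zero. Then $\Psi(a,u)=0$ for all $u\in(\PP^1)^{m'}$, so the derivatives in the new qubits vanish at $(a,u)$ too. The remaining derivatives make up the covector $\sum_\alpha g_\alpha(u)\,df_\alpha(a)$. By (c), its vanishing amounts to at most $m'$ multilinear equations in $u$. These define hyperplane sections of the Segre variety, which is projective of dimension $m'$, so they have a common solution. Thus $\Psi$ has a singular point.

Suppose instead that there is no common zero. As the $g_\alpha$ range over all multilinear forms, $\Psi$ ranges over a linear system without base points on $(\PP^1)^n$. By Bertini's theorem its general member is smooth. By Theorem~\ref{thm:rank}(iii), some minor of $M_\Psi$ of order $(n+1)^n$ is then a non-zero polynomial in the coefficients of the $g_\alpha$. It has degree $(n+1)^n$, and the Schwartz--Zippel lemma gives the stated probability.
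\end{proof}

\subsection{The ordering}

Take a system $f_1,\ldots,f_r$ from Lemma~\ref{lem:encode}, and let $p$ be the least integer with $2^{p-1}\geq2r+1$. Then $p=O(\log m)$.

We write states of $2p$ qubits as matrices with rows and columns indexed by $\{0,1\}^p$. Local operators then act by $M\mapsto UMV$, where $U$ and $V$ are tensor products of $2\times2$ matrices. The identity $\one$ represents $p$ Bell pairs, and $E=\ket{0\ldots0}\bra{1\ldots1}$ represents a product state.

Let $h=x_1\cdots x_m$, which is the state $\ket0^{\otimes m}$. Choose a diagonal matrix $D$ of multilinear forms with two properties. First, $D_j=D_{\bar j}$, where $\bar j$ is the bitwise complement of $j$. Second, the set of its diagonal entries is $\{h,\,h\pm f_1,\ldots,h\pm f_r\}$. Adding one last qubit, define three states of $n=m+2p+1$ qubits:
\begin{equation}\label{eq:states}
\begin{aligned}
\Psi&=D\,\ket0+(W_m-\sigma h)\,E\,\ket1,\\
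\Phi_0&=h\,\one\,\ket0,\\
\Phi_1&=h\,\one\,\ket0+W_m\,E\,\ket1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:order}
The state $\Phi_1$ is totally entangled, and the following are equivalent:
\begin{enumerate}
\item[(1)] the system has a common zero;
\item[(2)] $\Psi\to\Phi_0$;
\item[(3)] $\Psi\trianglerighteq\Phi_1$;
\item[(4)] $\Psi\trianglerighteq\Phi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Phi_1$ factorises, and let $S$ be the side which does not contain the last qubit. The two branches $h\one$ and $W_mE$ then share their factor on $S$. So they have the same normalised reduced state on each qubit of $S$. But each of the first $m$ qubits is pure in the first branch and mixed in the second, and for each of the next $2p$ qubits the reverse holds. This is a contradiction.

Assume (1), and let $a$ be a common zero. The substitution $y_i\mapsto a_ix_i+\varepsilon y_i$ sends $D$ to $h\one+O(\varepsilon)$. By (b), it sends $W_m-\sigma h$ to $\varepsilon W_m$. Setting $\varepsilon=0$ gives (2). Rescaling $\ket1$ on the last qubit by $\varepsilon^{-1}$ and letting $\varepsilon\to0$ gives (3).

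Each of (2) and (3) implies (4), since $\Phi_1\to\Phi_0$.

Now assume (4), so that $\Phi_0=\lim_\kappa g_\kappa\Psi$ with $g_\kappa$ local and invertible. Contract the first $m$ qubits and the last qubit with $\bra0$. This gives
\[
\one=\lim_\kappa M_\kappa,\qquad M_\kappa=U_\kappa K_\kappa V_\kappa,\qquad K_\kappa=\mu_\kappa D(\xi_\kappa)+\mu'_\kappa E .
\]
Here $\mu_\kappa,\mu'_\kappa$ are scalars, and $\xi_\kappa\in(\PP^1)^m$ is represented by unit vectors.

We use the spin flip familiar from \cite{Wootters}. Let $M\mapsto\widetilde M$ be the $p$-th tensor power of the adjugate map on $2\times2$ matrices. It is linear, fixes $\one$ and reverses products. Moreover, $U_\kappa\widetilde U_\kappa$ and $V_\kappa\widetilde V_\kappa$ are scalars. We have $\widetilde D=D$, because $D_j=D_{\bar j}$, and $\widetilde E=(-1)^pE$.

It follows that $M_\kappa\widetilde M_\kappa$ is similar to a multiple of the upper triangular matrix $K_\kappa\widetilde K_\kappa$. Its eigenvalues are therefore $c_\kappa D_j(\xi_\kappa)^2$, for a scalar $c_\kappa$ independent of $j$. They all tend to 1, since $M_\kappa\widetilde M_\kappa$ tends to $\one$. Hence $D_j(\xi_\kappa)^2/h(\xi_\kappa)^2$ tends to 1 for every $j$. As $|h(\xi_\kappa)|\leq1$, the difference $D_j(\xi_\kappa)^2-h(\xi_\kappa)^2$ tends to 0.

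By compactness the $\xi_\kappa$ have a limit point $\xi$. At $\xi$,
\[
(h+f_\alpha)^2=h^2=(h-f_\alpha)^2\qquad\text{for all }\alpha .
\]
Adding the two equalities gives $f_\alpha(\xi)=0$, which is (1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cost}}

\emph{Lower bounds.} We use the sparsification lemma \cite{IPZ,IP}. For every $k$ and $\eta>0$ there is a $\Delta$ with the following property. In time $2^{\eta\nu}\nu^{O(1)}$, a $k$-CNF formula on $\nu$ variables can be written as a disjunction of at most $2^{\eta\nu}$ $k$-CNF formulas on those variables, in each of which every variable occurs in at most $\Delta$ clauses.

Suppose that one of our three problems can be solved in time $n^{cn}L^{O(1)}$. Given a $k$-CNF formula, sparsify it and apply Lemma~\ref{lem:encode} to each piece. This produces $2^{\eta\nu+o(\nu)}$ systems, and the formula is satisfiable exactly when one of them has a common zero.

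Test each system as follows.
\begin{itemize}
\item For \textsc{Top-rank}, use Lemma~\ref{lem:det}.
\item For \textsc{Convert}, use the pair $\Psi,\Phi_0$ of \eqref{eq:states}.
\item For \textsc{Degenerate}, use the pair $\Psi,\Phi_1$. First check in time $2^{O(n)}$ whether $\Psi$ is totally entangled. If it is not, it cannot degenerate to $\Phi_1$, and the system has no zero.
\end{itemize}
In each case $n=(1+o(1))m$ and $L=m^{O(1)}$, and the instance is built in time $2^{O(m)}=2^{o(\nu)}$. Since
\[
n\log_2n=(1+o(1))\nu,
\]
each test takes time $2^{(c+o(1))\nu}$. Repeating every call $O(\nu)$ times makes the total error of the calls small. The failure probabilities in Lemma~\ref{lem:det} sum to $2^{O(n\log n)-n^2}=o(1)$.

Hence $s_k\leq c+\eta$ for all $k$ and all $\eta>0$. Therefore $s_\infty\leq\gamma$.

\emph{Upper bound for the rank.} Replace each Gaussian integer in $M_\Psi$ by its $2\times2$ real matrix, which doubles the rank. A non-zero minor of largest order has at most $n^{O(n)}L$ prime factors. Reduction modulo a random prime of $O(n\log n+\log L)$ bits therefore preserves the rank with high probability.

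Over a sufficiently large finite field, the rank of a matrix of order $\rho$ can be found, with small error probability, using $O(\rho)$ matrix--vector products and $\rho^2(\log\rho)^{O(1)}$ further operations \cite{KS}. After padding to a square matrix we have $\rho=O(n^{n+1})$, and each product costs $O(2^n\rho)$ operations. The total time is $n^{2n}2^{O(n)}L^{O(1)}$, so $\gamma\leq2$.

\emph{Upper bounds for the ordering.} The function $G(g)=\|g\Psi-\Phi\|^2$ is a polynomial of degree $2n$ in $8n$ real variables. Conversion and degeneration are the sentences
\[
\exists g\ \ G(g)=0,\qquad\qquad\forall\varepsilon\ \exists g\ \ \big(\varepsilon\leq0\ \text{ or }\ G(g)<\varepsilon\big).
\]
Renegar's algorithm \cite{Renegar} decides a sentence with two quantifier blocks, of sizes $n_1$ and $n_2$, and a bounded number of integer polynomials of degree at most $d\geq2$, in time $d^{O(n_1n_2)}$ times a polynomial in the bit length. Here this gives $n^{O(n)}L^{O(1)}$. \hfill$\square$

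\medskip

Theorem~\ref{thm:cost} also limits any future extension of the FTS ranks. Under ETH, no collection of ranks, covariants or monotones that can be evaluated and compared in time polynomial in $2^n$ can decide the degeneration order, even among totally entangled states. The exact exponents remain open. Under SETH, that of the hyperdeterminant lies between 1 and 2.

\end{document}
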